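\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CP}{\mathbf C P^2}
\newcommand{\PP}{\mathbf C P^1}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Pencils on symplectic Calabi-Yaus]{Standard total spaces and exotic pencils for symplectic Calabi-Yaus}
\author{Claude}
\date{Autonomous unpublished manuscript}

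\begin{abstract}
We identify the breeding of Lefschetz pencils with a sum along components of singular fibers, and deduce that it produces no new symplectic 4-manifold with $c_1=0$. In particular, all the genus-3 Calabi-Yau pencils of Baykur and of Huang have total spaces diffeomorphic to torus bundles over tori. We then show that a standard total space can carry exotic pencils. For every $g\ge3$, we construct infinitely many inequivalent non-holomorphic genus-$g$ pencils on $T^4$, all symplectic for one flat K\"ahler form. This answers a question of Hamada-Hayano. The pencils are distinguished by a one-parameter Seiberg-Witten invariant.
\end{abstract}

\maketitle

\section*{Introduction}
In this paper, a \textit{symplectic Calabi-Yau surface} (SCY) is a closed symplectic 4-manifold with canonical class $K=0$. Every known SCY is diffeomorphic to the K3 surface or to a torus bundle over a torus. We call these SCYs \textit{standard}, and it is conjectured that there are no others. Bauer \cite{bauer} and Li \cite{li2} confirmed this at the level of rational homology.

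Donaldson proposed studying SCYs through the monodromy of their Lefschetz pencils (\cite{don}, Problem 5). Smith \cite{smith} had found genus-3 pencils on the torus bundles that have a section. Baykur \cite{baykur} bred genus-2 relations to obtain a large family of genus-3 pencils on SCYs, and asked whether their total spaces are all standard. Hamada-Hayano \cite{hh} showed that the simplest member of the family is a holomorphic pencil on $T^4$. Huang \cite{huang} bred further families and computed many of their fundamental groups. By \cite{fv} this determines those manifolds up to homeomorphism, but it leaves open whether they are exotic. Hamada-Hayano also asked whether the standard $T^4$ carries a pencil that is not holomorphic (\cite{hh}, Problem 1.2).

We answer both questions. First, breeding is a sum along surfaces (Theorem \ref{thm:sum}), and a bred SCY is standard unless one of the pencils being bred already lives on it or on a blowup of it (Theorem \ref{thm:bred}). Hence all of Baykur's and Huang's SCYs are diffeomorphic to torus bundles, for every choice of conjugating map (Corollary \ref{cor:diffeo}). Here breeding is meant in the sense of Definition \ref{dfn:breed}, which allows any genus and any number of pieces but no triple overlaps. The classification conjecture itself is not settled here.

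Second, for every $g\ge3$ the four-torus has infinitely many inequivalent non-holomorphic pencils of genus $g$ (Theorem \ref{thm:main}). They are symplectic for the same flat K\"ahler form, and their regular fibers are symplectically isotopic to a complex curve.

The first result relies on Usher's classification of symplectic sums of Kodaira dimension zero \cite{usher}. Other monodromy substitutions have been interpreted as symplectic surgeries in \cite{gm}, \cite{jlee}, and Fuller \cite{fuller} showed that a different family of SCYs defined by monodromy consists of K3 surfaces. The closest precedent for the second result is due to Lee-Serv\'an \cite{ls}, who found infinitely many pencils of genus $2k$ on ruled surfaces over a curve of genus $k\ge2$ and distinguished them by their monodromy groups. Theorem \ref{thm:main} answers their question about odd genus, and it settles Problem 4.98 of \cite{k3} for $T^4$. Li's non-holomorphic pencils on surfaces of general type \cite{li3} come from symplectic classes that are not K\"ahler, and $T^4$ has no such classes.

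Our invariant comes from gauge theory. A pencil forbids certain pseudoholomorphic tori, and by Taubes's theorem this makes two Seiberg-Witten moduli spaces empty. We record the solutions that appear along a path from one to the other. Invariants of this kind go back to Ruberman \cite{rub}, for metrics of positive scalar curvature, and to Kronheimer \cite{kron}, for families of symplectic forms; see also Smirnov \cite{smirnov}.

\section{Symplectic Calabi-Yaus and symplectic sums}
We begin with the facts about SCYs that we need. We identify $H_2$ with $H^2$ throughout. Note that a SCY is spin.

\begin{prop}
\label{prop:facts}
\leavevmode
\begin{enumerate}
\item (\cite{bauer}, \cite{li2}) A SCY has $b^+\le3$.
\item (\cite{li}) If $X$ is a SCY, then every symplectic form on the oriented manifold $X$ has $K=0$, and no blowup of $X$ is rational or ruled.
\item (\cite{liu}) A closed symplectic 4-manifold with $K\cdot[\omega]<0$ is rational or ruled, that is, it is $\CP$ or an $S^2$-bundle over a surface, blown up zero or more times.
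\end{enumerate}
\end{prop}

Let $\Gamma$ be a finite connected graph with a closed oriented 4-manifold $X_i$ at each vertex. Suppose each edge is assigned two connected oriented surfaces of the same genus and opposite self-intersection, one in each of its endpoints, and that all these surfaces are disjoint. Remove their tubular neighborhoods and glue the boundaries in pairs by circle bundle maps that reverse the fibers. We call the result a \textit{sum of the $X_i$ along $\Gamma$}. If the $X_i$ are symplectic and paired surfaces are symplectic of equal area, then the sum is symplectic \cite{gompf1}.

\begin{thm}
\label{thm:usher}
(\cite{usher}, Theorem 1.7) Suppose a SCY $X$ is a symplectic sum $Z_1\#_VZ_2$ along a connected surface of positive genus. Then either $X$ is standard, or some $Z_i$ is an $S^2$-bundle with $V$ a section.
\end{thm}

\begin{thm}
\label{thm:mcduff}
(\cite{mcduff}, Theorem 1.4) Let $V$ be a symplectic sphere with $V^2\ge0$ in a closed symplectic 4-manifold $Z$, and suppose $Z\setminus V$ contains no exceptional sphere. Then $V$ is a line or a conic in $\CP$, or a fiber or a section of an $S^2$-bundle.
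\end{thm}

We need to extend Usher's theorem to arbitrary graphs.

\begin{prop}
\label{prop:graph}
Suppose a SCY $X$ is a symplectic sum of the $X_i$ along $\Gamma$. Then either $X$ is standard, or some $X_i$ is diffeomorphic to $X\#n\overline{\CP}$ with $n\ge0$.
\end{prop}
\begin{proof}
Suppose first that some edge lies on a cycle. Summing along all the other edges gives a connected symplectic manifold $Z$ containing disjoint symplectic surfaces $V_1,V_2$ of equal area, with $V_1^2=-V_2^2$, and $X$ is the self-sum of $Z$ along them. A trivialization of the canonical bundle of $X$ trivializes that of $Z$ away from the $V_i$. Hence $K_Z=a_1V_1+a_2V_2$, where $a_i$ is the winding number of the trivialization around a meridian of $V_i$. In the normal directions the gluing is modeled on $\zeta_1\zeta_2=\text{const}$, which carries $\zeta_1^{a}d\zeta_1$ to a multiple of $\zeta_2^{-a-2}d\zeta_2$. So $a_1+a_2=-2$ and $K_Z\cdot[\omega]<0$. Thus $Z$ is rational or ruled, and $b^+(Z)=1$.

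We claim that $V_1^2=0$. If not, we may assume $V_1^2>0$. The adjunction formula gives $2g(V_i)-2=(a_i+1)V_i^2$. Consider the class
\[ c=[\omega]-\frac{\omega(V_1)}{V_1^2}V_1-\frac{\omega(V_2)}{V_2^2}V_2. \]
It is orthogonal to $V_1$ and $V_2$, and $c^2=[\omega]^2>0$ because the areas are equal and the self-intersections are opposite. So $Z\setminus(V_1\cup V_2)$ contains a closed surface of positive square. Gluing four copies of this complement in a cycle gives a cover of $X$ with $b^+\ge4$. The cover is a SCY, which contradicts Proposition \ref{prop:facts}.

Now $V_1$ and $V_2$ are orthogonal classes of square zero and equal area, and $b^+(Z)=1$, so they are equal. Therefore $K_Z=-2V_1$. This makes $Z$ spin with $K_Z^2=0$, so $Z$ is an $S^2$-bundle over a torus, and each $V_i$ has intersection number 1 with the fiber. Choose a compatible almost complex structure that makes both $V_i$ holomorphic. The holomorphic spheres in the fiber class foliate $Z$ \cite{mcduff}, and by positivity of intersections the $V_i$ are disjoint sections of this ruling. The complement of their neighborhoods is then $T^3\times[0,1]$. Hence $X$ is a $T^3$-bundle over $S^1$, and we may take its monodromy to be a matrix in $\SL(3,\Z)$. This matrix fixes the class of the meridian, so it also fixes a primitive covector. That covector gives an invariant fibration $T^3\to S^1$, which makes $X$ a torus bundle over a torus.

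Now suppose that $\Gamma$ is a tree and that $X$ is not standard. Each edge expresses $X$ as $Z_1\#_VZ_2$. We claim that one of the pairs $(Z_i,V)$ is an $S^2$-bundle with a section or $\CP$ with a line. If $V$ has positive genus, this is Theorem \ref{thm:usher}. If $V$ is a sphere, apply Theorem \ref{thm:mcduff} to a side with $V^2\ge0$. A conic cannot occur, since its complement $T^*\R P^2$ is not spin. A fiber cannot occur, since a parallel copy would violate the adjunction formula in $X$. This proves the claim.

Direct each edge away from such a side. A finite directed tree has a vertex $i$ at which every edge is incoming. Summing $X_i$ with an $S^2$-bundle along a section does not change its diffeomorphism type, and summing with $\CP$ along a line is a blowdown. Hence $X_i\cong X\#n\overline{\CP}$.
\end{proof}

\section{Breeding}
A positive factorization of the boundary multitwist in $\Mod(\Sigma_g^b)$, $b\ge1$, determines a genus-$g$ pencil with $b$ base points. We write $h$ for the class of a fiber of the pencil, so $h^2=b$.

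Let $S_1,\dots,S_k$ be compact connected subsurfaces covering $\Sigma=\Sigma_g^b$, such that their boundaries are pairwise disjoint and no point lies in three of them. Each circle of $\partial S_i$ either belongs to $\partial\Sigma$ or lies in the interior of exactly one other $S_j$. Let $\mathcal C_i$ be the set of boundary circles of the other subsurfaces that lie in $S_i$. Cutting $S_i$ along $\mathcal C_i$ gives the \textit{overlaps}, which are the components of the intersections $S_i\cap S_j$, and a remaining part $P_i$. We assume that every component of the cut surface contains a circle of $\partial S_i$.

\begin{dfn}
\label{dfn:breed}
Suppose that for each $i$ we have a product $W_i$ of positive Dehn twists with
\begin{equation}
\label{eq:piece}
W_i\prod_{c\in\mathcal C_i}t_c=\prod_{c\subset\partial S_i}t_c\qquad\text{in }\Mod(S_i),
\end{equation}
and let $X_i$ be the total space of this pencil. In $\Mod(\Sigma)$ the twists about interior circles cancel in pairs, so $W_1\cdots W_k$ is a positive factorization of the boundary multitwist. We say that its total space $X$ is \textit{bred} from the $X_i$.
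\end{dfn}

The curves in $\mathcal C_i$ are disjoint, so we may put their critical points on a single fiber of $X_i$. Each overlap $R\subset S_i\cap S_j$ then closes up to an embedded component $\hat R_i\subset X_i$ of that fiber, and these components are disjoint. Let $n_i(R)\ge1$ be the number of circles in $\partial R\cap\partial S_i$. The surface $\hat R_i$ contains $n_i(R)$ base points and meets the rest of its fiber in $n_j(R)$ nodes. If $h_i$ is the fiber class of $X_i$, then
\begin{equation}
\label{eq:numbers}
h_i\cdot\hat R_i=n_i(R),\qquad \hat R_i^2=n_i(R)-n_j(R)=-\hat R_j^2.
\end{equation}
Let $\Gamma$ be the graph with a vertex for each $S_i$ and an edge for each overlap.

\begin{thm}
\label{thm:sum}
$X$ is diffeomorphic to a sum of the $X_i$ along $\Gamma$ in which $\hat R_i$ is paired with $\hat R_j$.
\end{thm}
\begin{proof}
By (\ref{eq:piece}), the mapping class $W_i$ is represented by a product of twists supported in collars of the circles of $\partial S_i$ and $\mathcal C_i$. For each such circle not in $\partial\Sigma$, we put the collar inside the overlap that it bounds. On an overlap $R\subset S_i\cap S_j$, the representatives of $W_i$ and $W_j$ are then inverse to each other and all the others are the identity. Let $R'$ be $R$ with its collars removed.

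Deleting a ball around each base point of $X$ leaves a Lefschetz fibration over $S^2$ with fiber $\Sigma$. Choose disjoint disks $\Delta_i\subset S^2$ containing the critical values of the $W_i$, and let $\Delta_i^c$ be the disk complementary to $\Delta_i$. We build the fibration from the representatives above. Over $\Delta_i$ it is the union of $\overline{\Sigma\setminus S_i}\times\Delta_i$ and the Lefschetz fibration $Z_i$ with fiber $S_i$ and word $W_i$. Over the rest of $S^2$ it is a union of bundles whose fibers are the $P_i$ and the overlaps.

Let $N_i\subset X$ be the union of $Z_i$, the $P_i$-bundle over $\Delta_i^c$, and the balls corresponding to $\partial S_i\cap\partial\Sigma$. For each overlap $R\subset S_i\cap S_j$, it has a boundary component $Y_R$. This is the union of the $R$-bundle over $\partial\Delta_i$, the solid tori $c\times\Delta_i$ for $c\subset\partial R\cap\partial S_i$, and the solid tori $c\times\Delta_i^c$ for $c\subset\partial R\cap\partial S_j$. The part of $X$ outside all the $N_i$ consists of the $R$-bundles over the annuli $\Delta_i^c\cap\Delta_j^c$. Pushing $\partial\Delta_i$ across this annulus isotopes $Y_R$ to the corresponding component of $\partial N_j$. So $X$ is obtained by gluing the $N_i$ along their boundaries, and for $x\in R'$ the gluing carries the circle $\{x\}\times\partial\Delta_i^c$ to $\{x\}\times\partial\Delta_j^c$, reversing its orientation.

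Now build $X_i$ in the same way, with its special fiber over the center of $\Delta_i^c$. It contains the same block $N_i$. The complement of $N_i$ has one piece for each overlap $R\subset S_i$. This piece is $R'\times\Delta_i^c$ with a 2-handle attached along each circle of $\partial R'$, where the handle is a neighborhood of a node or of a base point. It is therefore a tubular neighborhood of $\hat R_i$, whose normal disk at $x\in R'$ is $\{x\}\times\Delta_i^c$.

Thus $N_i$ is the complement of neighborhoods of the $\hat R_i$ in $X_i$, and each gluing map is a fiber-reversing bundle map over $R'$. We can extend this restriction to a bundle map over the remaining disks of $\hat R_i$. The extension differs from the gluing map by diffeomorphisms of solid tori that are the identity on the boundary, and these are isotopic to the identity.
\end{proof}

\begin{thm}
\label{thm:bred}
Suppose a SCY $X$ is bred from $X_1,\dots,X_k$. Then either $X$ is diffeomorphic to the K3 surface or to a torus bundle over a torus, or some $X_i$ is diffeomorphic to $X\#n\overline{\CP}$ with $n\ge0$.
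\end{thm}
\begin{proof}
We show that the sum in Theorem \ref{thm:sum} can be made symplectic. Every component of every fiber of $X_i$ contains a base point. For the special fiber this is our assumption on the $S_i$. For the other fibers, a component without base points would give a surface of square $-1$ in the spin manifold $X$. By \cite{gompf2}, Theorem 2.11, $X_i$ has a symplectic form in the class $h_i$ that makes the fiber components symplectic. The area of $\hat R_i$ is $n_i(R)$.

Suppose the edge $R$ lies on a cycle of $\Gamma$, so that $Y_R$ does not separate $X$. If $n_i(R)\ne n_j(R)$, then by (\ref{eq:numbers}) $Y_R$ is a circle bundle with nonzero Euler number. Hence $H_2(Y_R;\Q)$ is spanned by the tori $\gamma\times\partial\Delta_i$, where $\gamma$ is a loop in $R'$. These tori miss a fiber of the pencil on $X$, so $h$ restricts to zero in $H^2(Y_R;\Q)$. A multiple of $h$ is then represented by a surface in $X\setminus Y_R$. Since $h^2>0$, the 4-fold cyclic cover of $X$ dual to $Y_R$ has $b^+\ge4$, contradicting Proposition \ref{prop:facts}(1).

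So the areas match along every edge that lies on a cycle. We can match them along the remaining edges by rescaling the forms on one side of each such edge. This makes $X$ a symplectic sum. Its canonical class vanishes by Proposition \ref{prop:facts}(2), and Proposition \ref{prop:graph} applies.
\end{proof}

\begin{cor}
\label{cor:diffeo}
For every choice of the conjugating map $\phi$, Baykur's SCYs $X_\phi$ \cite{baykur} and the total spaces of the genus-3 pencils in \cite{huang} are diffeomorphic to torus bundles over tori. Whenever \cite{huang} identifies one of them with a torus bundle up to homeomorphism, the two are diffeomorphic.
\end{cor}
\begin{proof}
All these pencils are bred from two pieces. In Baykur's family and in Section 5 of \cite{huang}, each $S_i$ is a copy of $\Sigma_2^4$ and there are two overlaps. In Section 6 of \cite{huang}, each $S_i$ is a copy of $\Sigma_2^3$ and there is one overlap; Section 8 of \cite{huang} puts the reverse-engineered pencil in this form as well. In all cases each overlap is a copy of $\Sigma_1^2$ with $n_1=n_2=1$, and each $P_i$ is connected and contains two circles of $\partial\Sigma$. The map $\phi$ fixes the cancelled curves, so conjugating by it preserves (\ref{eq:piece}).

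The total spaces have $K\cdot h=0$ and $e=\sigma=0$, and they are SCYs \cite{baykur}, \cite{huang}. Each $X_i$ has a genus-2 pencil with at least three base points, so $K\cdot h_i<0$ and $X_i$ is rational or ruled. By Proposition \ref{prop:facts}(2) and Theorem \ref{thm:bred}, the total spaces are standard, and $e=0$ excludes the K3 surface. The last statement holds because torus bundles over tori with isomorphic fundamental groups are diffeomorphic \cite{sf}.
\end{proof}

\section{Almost complex structures adapted to a pencil}
We now turn from total spaces to the pencils themselves. From here on, pencils are injective on their critical points. Two pencils are \textit{equivalent} if the Lefschetz fibrations obtained by blowing up their base points are isomorphic, preserving orientations and the set of exceptional sections. This is the same as Hurwitz equivalence of their factorizations \cite{bh}.

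Call the base points and critical points \textit{special}. A \textit{chart} at a special point is an oriented complex coordinate system in which the pencil is $[z_1:z_2]$ or $z_1z_2$, for suitable oriented coordinates on the target. A \textit{pair} $(\omega,J)$ is a symplectic form with a compatible almost complex structure. A \textit{$J$-curve} is a closed $J$-holomorphic curve, possibly reducible or with multiplicities.

\begin{dfn}
A pair $(\omega,J)$ is \textit{adapted} to a pencil if $[\omega]$ is a positive multiple of $h$, the oriented fibers are $J$-curves, and $J$ is standard in some chart at each special point.
\end{dfn}

The next proposition is a variant of Gompf's uniqueness theorem \cite{gompf2}. We give a proof because we need smooth compatible structures, where he uses continuous tame ones.

\begin{prop}
\label{prop:path}
Let $f,f'$ be equivalent pencils on $X,X'$, with adapted pairs $(\omega,J)$ and $(\omega',J')$. Then there are an orientation-preserving diffeomorphism $\Phi:X\to X'$ and a path of pairs from $(\omega,J)$ to $\Phi^*(\omega',J')$, adapted to a family of pencils that starts at $f$ and ends with the fibers of $f'\circ\Phi$. The fiber class and the classes of the irreducible components of fibers are constant in this family.
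\end{prop}
\begin{proof}
Identify both blowups with one fibration $\tilde X\to S^2$, and let $\pi_0,\pi_1$ be the blowdown maps to $X,X'$.

We first match the complex structures at a critical point. The transition map $\Psi$ between the two charts satisfies $q\circ\Psi=\psi\circ q$, where $q=z_1z_2$ and $\psi$ is a change of coordinate on $S^2$. Put
\[ \Psi_t(x)=\Psi(tx)/t,\qquad\psi_t(y)=\psi(t^2y)/t^2. \]
These are smooth for $t\in[0,1]$ and satisfy $q\circ\Psi_t=\psi_t\circ q$. Every complex line is tangent to a fiber of $q$, so the linear map $\Psi_0$ takes oriented complex lines to oriented complex lines. Hence it is complex linear. The germs $\Psi_0^{-1}\Psi_t$ preserve the fibration, start at the identity, and end at a map relating the two complex structures. We cut off the vector fields generating the induced isotopy of $S^2$ and lift them by a partition of unity, tangent to the exceptional sections. This extends the germs to an isotopy of the fibration. So we may assume that the two complex structures agree near the critical points.

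A chart at a base point identifies a neighborhood of an exceptional section with a neighborhood of the zero section of $\mathcal O(-1)$, taking fibers to fibers. Any two such identifications are joined by a path. Indeed, we can deform their difference to cover the identity of $S^2$, then rescale it to be linear, and then use $\pi_2\GL^+(2,\R)=0$. Blowing down by means of these paths gives a smooth family of manifolds $X_t$ with pencils $f_t$ and charts, running from $X$ to $X'$. A trivialization of this family defines $\Phi$. The classes of fibers and their components are constant because all the $f_t$ have the same blowup.

The closed form $\eta_t=(1-t)\pi_0^*\omega+t\pi_1^*\omega'$ is positive on the fibers of $\tilde X$, K\"ahler near the critical points, and zero on the exceptional sections. Near such a section, let $r$ be the radius in the chart of $X_t$, let $\beta_t$ be the primitive of $\eta_t$ given by radial integration, and let $\beta$ be the standard radial primitive of the K\"ahler form of $\C^2$. Replace $\eta_t$ there by
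\[ d\big(\chi(r)\beta_t+c(1-\chi(r))\beta\big), \]
where $\chi$ increases from 0 to 1. Both $dr\wedge\beta_t$ and $dr\wedge\beta$ are positive on the fibers for $r>0$, so the new form is positive on the fibers if $c>0$ is small. It descends to $X_t$. Adding linear segments at both ends, we get a path of closed forms $\eta$ from $\omega$ to $\omega'$. Each is positive on the fibers, K\"ahler near the special points, and cohomologous to a positive multiple of $h$.

Let $\sigma$ be an area form on $S^2$ of total area 1. Near a base point, $f_t^*\sigma=\frac{i}{2\pi}\partial\bar\partial\varphi$, where $\varphi$ is $\log|z|^2$ plus a function of $[z_1:z_2]$. In a very small ball we replace $\varphi$ by a convex nondecreasing function of $\varphi$ that is constant near the base point. This turns $f_t^*\sigma$ into a smooth closed form $\rho$ in the class $h$, which is a semipositive $(1,1)$-form near all special points. Away from the special points,
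\[ (\eta+N\rho)^2=\eta^2+2N\eta\wedge\rho, \]
which is positive for large $N$. So the forms $\eta+N\rho$ are symplectic. At the two ends of the path we may decrease $N$ to zero, since $\omega+N\rho$ is compatible with $J$ for all $N\ge0$, and likewise for $\omega'$.

Finally, consider any of these symplectic forms. An adapted almost complex structure is a choice of compatible complex structures on the fiber tangent planes and on their symplectic complements, standard near the special points. Such choices form a nonempty contractible space, so we can make them along the path with the prescribed endpoints.
\end{proof}

For the rest of the paper $X=T^4$. Call a class $A\in H_2(X;\Z)$ \textit{admissible} for a pencil if $A^2=0$, $A\cdot h=1$, and no irreducible component of a fiber represents $A$.

\begin{lem}
\label{lem:nocurve}
If $(\omega,J)$ is adapted to $f$ and $A$ is admissible, then there is no $J$-curve in the class $A$ or $-A$.
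\end{lem}
\begin{proof}
The class $-A$ has negative area. A curve $C$ in the class $A$ has the least possible positive area, so it is irreducible and reduced. Since $K=0$ and $\pi_2X=0$, the adjunction formula shows that $C$ is an embedded torus. It is not contained in a fiber, so by positivity of intersections it meets each fiber exactly once. It contains no base point, since otherwise it would meet the fiber through any other of its points twice. Thus $f|_C$ is a continuous bijection from a torus to a sphere, which is impossible.
\end{proof}

We also note that the exceptional sections carry no extra information.

\begin{lem}
\label{lem:sections}
Let $f,f'$ be pencils on $T^4$ that have adapted pairs. If their blowups are isomorphic Lefschetz fibrations, then $f$ and $f'$ are equivalent.
\end{lem}
\begin{proof}
We have two systems of disjoint $(-1)$-sections of one fibration $\tilde X\to S^2$. The spherical classes of $\tilde X$ are spanned by the classes $e_i$ of the first system, so the second system represents the same classes. Consider the almost complex structures on $\tilde X$ that make the projection holomorphic and are standard in fixed charts at the critical points. They form a connected space, each system is holomorphic for one of them, and a path $J_t$ between these two is tamed by a Thurston form.

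No fiber component is a sphere, since it has positive area in $T^4$. So no bubbling occurs, and the space of $J_t$-holomorphic sections in the class $e_i$ is compact. These sections are regular because their normal bundles have degree $-1$. By positivity of intersections there is at most one for each $t$ and $i$, and those with different $i$ are disjoint. Hence they form an isotopy between the two systems, which extends to a fiber-preserving isotopy of $\tilde X$.
\end{proof}

\section{A Seiberg-Witten invariant of pencils}
Fix a primitive class $A\in H_2(X;\Z)$ with $A^2=0$, a line bundle $E$ with $c_1(E)=A$, and a homology orientation of $X$. We use the Seiberg-Witten equations for the spin$^c$ structure with $c_1=2A$, whose moduli space has expected dimension zero. Let $\mathcal B^*$ be the space of irreducible configurations modulo gauge. The action of the gauge group on $E$ defines a universal line bundle $\mathcal E\to\mathcal B^*\times X$. For $\ell\in H_1(X;\Z)$, put $\nu(\ell)=c_1(\mathcal E)/\ell\in H^1(\mathcal B^*;\Z)$.

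A \textit{parameter} is a metric together with a self-dual perturbation. Call it \textit{empty} if the equations have no solution. This is an open condition. Since $b^+=3$, the parameters with no reducible solution form a simply connected space, homotopy equivalent to $S^2$ (\cite{ll}, Section 3). Given empty parameters $x,y$, the solutions along a generic path from $x$ to $y$ form a closed oriented 1-manifold $\M$. Define
\[ \tau_A(x,y)=c_1(\mathcal E)/[\M]\in H^1(X;\Z). \]
By the usual cobordism argument this is independent of the path. It satisfies $\tau_A(x,z)=\tau_A(x,y)+\tau_A(y,z)$, and it vanishes if $x$ and $y$ are joined by a path of empty parameters.

A pair $(\omega,J)$ determines a metric and a canonical connection $A_0$ on the anticanonical bundle. Let $x_r(\omega,J)$ be the parameter given by this metric and Taubes's perturbation $-\frac r4\omega-iF_{A_0}^+$. The positive spinor bundle splits as $E\oplus(E\otimes K^{-1})$, and we write $\alpha$ for the first component of the spinor.

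\begin{thm}
\label{thm:taubes}
(\cite{taubes}, Theorem 1.3) Let $(\omega_n,J_n)\to(\omega,J)$ in $C^\infty$ and let $r_n\to\infty$. Suppose there is a solution at each $x_{r_n}(\omega_n,J_n)$, with first spinor component $\alpha_n$. Then a subsequence of the sets $\alpha_n^{-1}(0)$ converges in the Hausdorff metric to a $J$-curve in the class $A$.
\end{thm}
\begin{rmk}
Taubes states this for a constant sequence of pairs. The constants in his estimates are uniform over compact families of pairs, so the same proof gives the version above; compare \cite{ll}. We never use the converse direction, from curves to solutions.
\end{rmk}

Call a pair \textit{$A$-free} if there is no $J$-curve in the class $A$ or $-A$. By Theorem \ref{thm:taubes}, both $x_r(\omega,J)$ and $x_r(-\omega,-J)$ are then empty for all large $r$, uniformly over compact families of $A$-free pairs. Hence
\[ \tau_A(\omega,J)=\tau_A\big(x_r(-\omega,-J),x_r(\omega,J)\big),\qquad r\gg0, \]
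is well defined and constant along paths of $A$-free pairs. It is natural under diffeomorphisms, up to the sign coming from the homology orientation. Proposition \ref{prop:path} and Lemma \ref{lem:nocurve} now give the following.

\begin{prop}
\label{prop:invariant}
Let $f,f'$ be equivalent pencils on $T^4$, with adapted pairs $(\omega,J)$ and $(\omega',J')$. Then there is a diffeomorphism $\Phi$ that takes the admissible classes of $f$ to those of $f'$ and satisfies
\[ \tau_A(\omega,J)=\pm\Phi^*\tau_{\Phi_*A}(\omega',J') \]
for every admissible $A$.
\end{prop}

We will compute everything from the flat case. Let $\K$ be the space of translation-invariant pairs inducing the orientation of $X$. It is an $S^2$-bundle over the contractible space of translation-invariant metrics, whose fibers are the twistor spheres. The class $A$ is represented by a linear subtorus. A pair in $\K$ has a curve in the class $A$ exactly when this subtorus is complex, that is, when $\omega$ is a positive multiple of the self-dual part of $A$. Such pairs form a section $\K_A$ of the bundle, and $\K\setminus\K_A$ is contractible.

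\begin{prop}
\label{prop:flat}
\leavevmode
\begin{enumerate}
\item If $(\omega,J)\in\K$ is $A$-free, then $\tau_A(\omega,J)=0$.
\item Let $D$ be a disk in $\K$ that meets $\K_A$ only at one interior point, transversely. For large $r$, let $\M_D$ be the closed surface of solutions over a small generic perturbation of $x_r(D)$. If $\ell_1,\ell_2\in H_1(X;\Z)$ span a 2-torus $G$, then
\[ \langle\nu(\ell_1)\nu(\ell_2),[\M_D]\rangle=\pm A\cdot[G]. \]
\end{enumerate}
\end{prop}
\begin{proof}
For (1), join $(-\omega,-J)$ to $(\omega,J)$ in $\K\setminus\K_A$. For large $r$ this gives a path of empty parameters.

For (2), cap off $D$ by a disk in $\K\setminus\K_A$, which adds no solutions. The resulting sphere meets $\K_A$ once, so it is homotopic to a twistor sphere, up to orientation. The corresponding sphere of parameters bounds a ball of constant perturbations. Reducible solutions occur at a single point of this ball, where they form the Picard torus $\mathrm{Pic}\cong T^4$. The Dirac operators over $\mathrm{Pic}$ have an index bundle $\mathrm{Ind}$ of rank zero. The family wall crossing formula (\cite{ll}, Section 4) says that the number we want is
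\[ \pm\langle\nu(\ell_1)\nu(\ell_2)c_1(\mathrm{Ind}),[\mathrm{Pic}]\rangle. \]
Write $X=\R^4/\Z^4$, and let $\nu_1,\dots,\nu_4$ be the basis of $H^1(\mathrm{Pic};\Z)$ given by the coordinate circles. The Poincar\'e bundle has first Chern class $\sum\nu_i\times dx_i$, so the family index theorem gives
\[ c_1(\mathrm{Ind})=\pm\sum_{i<j}\langle dx_i\wedge dx_j,A\rangle\,\nu_i\nu_j. \]
Substituting this proves the formula.
\end{proof}

\section{Holomorphic pencils near a product}
Fix $g\ge3$ and put $d=g-1$. In this section we describe a holomorphic genus-$g$ pencil on an abelian surface close to a product of elliptic curves. The sections we use are the classical theta functions, expanded in the off-diagonal entry of the period matrix.

Choose an elliptic curve $G$ with a degree-$d$ map $[u_0:u_1]:G\to\PP$ that has $2d$ distinct critical values, none of them equal to $[0:1]$. Here $u_0,u_1$ are holomorphic sections of a line bundle $L_G$ of degree $d$. Let $F$ be another elliptic curve, and let $\theta\ne0$ be a holomorphic section of a line bundle $L_F$ of degree 1. Choose flat coordinates $z$ on $F$ and $w$ on $G$ so that the areas are $1$ and $d$. Put
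\[ X=F\times G,\qquad L=L_F\boxtimes L_G,\qquad\omega=\tfrac i2(dz\wedge d\bar z+dw\wedge d\bar w). \]
Give $L_F$ and $L_G$ Hermitian metrics of constant curvature. Then $L$ has curvature $-2\pi i\omega$, and $[\nabla_z,\nabla_{\bar z}]=[\nabla_w,\nabla_{\bar w}]=\pi$. We use primes and superscripts $(n)$ for powers of $\nabla_z$ on $F$ and of $\nabla_w$ on $G$. The commutation relation gives
\[ \nabla_{\bar z}\theta^{(n)}=-\pi n\theta^{(n-1)},\qquad\|\theta^{(n)}\|_{L^2}^2=\pi^nn!\,\|\theta\|_{L^2}^2, \]
and likewise for $u_j$. For $s\in\C$, define
\[ \Theta_j(s)=\sum_{n\ge0}\frac{s^n}{n!}\,\theta^{(n)}u_j^{(n)},\qquad j=0,1. \]
The $n$th term is an eigensection of the Laplacian with eigenvalue $O(n)$ and $L^2$ norm $O(|\pi s|^n)$. So the series converges in $C^\infty$ for $|s|<1/\pi$. Differentiating term by term, we find
\[ (\nabla_{\bar z}+\pi s\nabla_w)\Theta_j(s)=(\nabla_{\bar w}+\pi s\nabla_z)\Theta_j(s)=0. \]
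Thus $\Theta_j(s)$ is holomorphic for the translation-invariant complex structure $I_s$ with coordinates $z-\pi s\bar w$ and $w-\pi s\bar z$. This structure is compatible with $\omega$. Its holomorphic 2-form has period
\begin{equation}
\label{eq:period}
\int_F(dz-\pi s\,d\bar w)\wedge(dw-\pi s\,d\bar z)=2\pi is.
\end{equation}
Hence there is no $I_s$-curve in the class $[F]$ when $s\ne0$, and the disk $s\mapsto(\omega,I_s)$ meets $\K_{[F]}$ transversely at $s=0$.

The base points and critical points of $[\Theta_0(s):\Theta_1(s)]$ are the zeros of the $I_s$-holomorphic, $L^2$-valued 1-form
\[ \Omega_s=\Theta_0(s)\nabla\Theta_1(s)-\Theta_1(s)\nabla\Theta_0(s). \]
Put
\[ W=u_0u_1'-u_1u_0',\qquad Q=\theta^2,\qquad P=\theta\theta''-(\theta')^2. \]
The Wronskian $W$ has $2d$ simple zeros. The sections $P$ and $Q$ of $L_F^2$ are holomorphic and have no common zero. So $P/Q:F\to\PP$ has degree 2, and $QP'-PQ'$ has four simple zeros, one of which is the zero of $\theta$. Multiplying out the series gives
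\begin{equation}
\label{eq:expand}
\big(\Omega_s(\partial_w),\,s^{-1}\Omega_s(\partial_z)\big)=W\cdot(Q,P)+\tfrac s2W'\cdot(Q',P')+O(s^2),
\end{equation}
with the error bounded in every $C^k$ norm.

\begin{prop}
\label{prop:holo}
For small $s\ne0$, $[\Theta_0(s):\Theta_1(s)]$ is a holomorphic Lefschetz pencil on $(X,I_s)$ with $2d$ base points and $6d$ critical points. At each of these points, $w$ is within $O(|s|)$ of a zero of $W$.
\end{prop}
\begin{proof}
By (\ref{eq:expand}), a zero of $\Omega_s$ has $W=O(s)$. So it has $w=w_0+sv$, where $W(w_0)=0$ and $v$ is bounded. In the coordinates $(z,v)$, the right side of (\ref{eq:expand}) divided by $sW'(w_0)$ converges in $C^1$ on bounded sets to
\[ v\cdot(Q,P)+\tfrac12(Q',P'). \]
This has exactly one zero over each zero of $QP'-PQ'$, and these zeros are nondegenerate. Hence $\Omega_s$ has exactly $8d$ zeros, all nondegenerate. A nondegenerate zero of $\Omega_s$ is either a transverse base point or a nondegenerate critical point. There are $c_1(L)^2=2d$ base points, which leaves $6d$ critical points.

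It remains to check that the critical values are distinct. After a linear change of $u_0,u_1$, we may assume that $u_1$ has a double zero at $w_0$. Then
\[ \Theta_0=u_0(w_0)\theta+O(s),\qquad\Theta_1=\tfrac12u_1''(w_0)s^2(v^2\theta+2v\theta'+\theta'')+O(s^3). \]
At the three limiting zeros with $\theta\ne0$ we have $v=-\theta'/\theta$. The corresponding zeros of $\Omega_s$ are therefore critical points, with values $cs^2(P/Q+o(1))$ for a constant $c\ne0$. These values are distinct, because the critical values of the double cover $P/Q$ are. This accounts for all $6d$ critical points. Those belonging to different $w_0$ have values near different critical values of $[u_0:u_1]$.
\end{proof}

\section{Exotic pencils on the four-torus}
At $s=0$ the tori $F\times\{w\}$ are holomorphic, and for $s\ne0$ they all disappear. We now let $s$ depend on $w$ and wind around zero. The result is still a Lefschetz pencil, but some of the tori reappear when we try to unwind it.

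Choose closed disks $U'\subset U\subset G$, with $U'$ in the interior of $U$ and with the zeros of $W$ and $u_0$ in the interior of $U'$. Given $\xi\in H^1(G;\Z)$, choose a smooth map $\mu:G\to S^1\subset\C$ representing $\xi$, such that $\mu=1$ on $U$ and $-1$ is a regular value. Let
\[ \Lambda=\{(a,t)\in\C\times[0,1]:|a|\le2\}. \]
We denote a point of $\Lambda$ by the corresponding function $\lambda=a+t\mu$ on $G$. For small $\epsilon>0$, define smooth sections of $L$ and a 1-form by
\[ \Theta_j^\lambda(z,w)=\Theta_j(\epsilon\lambda(w))(z,w),\qquad\Omega^\lambda=\Theta_0^\lambda\nabla\Theta_1^\lambda-\Theta_1^\lambda\nabla\Theta_0^\lambda. \]
Our pencil is
\[ f_\xi=[\Theta_0^\mu:\Theta_1^\mu]. \]
Below, constants may depend on $\mu$ but not on $\epsilon$ or $\lambda$. We write $I_{\epsilon\lambda}$ and $\Omega_{\epsilon\lambda}$ for the tensors whose values at $(z,w)$ are those of $I_s$ and $\Omega_s$ with $s=\epsilon\lambda(w)$.

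\begin{lem}
\label{lem:J}
For small $\epsilon$ there is a smooth family $J_\lambda$, $\lambda\in\Lambda$, of $\omega$-compatible almost complex structures such that:
\begin{enumerate}
\item $J_\lambda=I_{\epsilon\lambda}$ on $F\times U$, and on all of $X$ if $t=0$;
\item wherever $w\notin U'$ and $|\lambda(w)|\ge\frac14$, the map $[\Theta_0^\lambda:\Theta_1^\lambda]$ is defined and is a submersion, and its oriented fibers are $J_\lambda$-holomorphic;
\item $\|J_\lambda-I_0\|_{C^0}\le C\sqrt\epsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
By the chain rule,
\[ \Omega^\lambda=\Omega_{\epsilon\lambda}+\epsilon\big(\theta\theta'W+O(\epsilon)\big)\,d\lambda. \]
Consider the region where $w\notin U'$ and $|\lambda(w)|\ge\frac18$. There $|W|$ is bounded below, so (\ref{eq:expand}) gives
\[ |\Omega_{\epsilon\lambda}|\ge c(|\theta|^2+\epsilon|P|)-C(\epsilon|\theta|+\epsilon^2). \]
Now $|\theta|^2+|P|$ is bounded below, and $\epsilon|\theta|+\epsilon^2\le2\sqrt\epsilon\,(|\theta|^2+\epsilon)$. It follows that
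\[ |\Omega_{\epsilon\lambda}|\ge c'(|\theta|^2+\epsilon),\qquad|\Omega^\lambda-\Omega_{\epsilon\lambda}|\le C'\sqrt\epsilon\,|\Omega_{\epsilon\lambda}|. \]
The form $\Omega_{\epsilon\lambda}$ is complex linear for $I_{\epsilon\lambda}$. So on this region $\Omega^\lambda$ is surjective, and its oriented kernel $V$ is within $O(\sqrt\epsilon)$ of an $I_{\epsilon\lambda}$-complex line. In particular there are no base points in the region.

Let $J'$ preserve $V$ and its $\omega$-orthogonal complement, and rotate each of them positively by a right angle in the metric of $(\omega,I_{\epsilon\lambda})$. Then $J'$ is compatible with $\omega$, is within $O(\sqrt\epsilon)$ of $I_{\epsilon\lambda}$, and equals $I_{\epsilon\lambda}$ wherever $d\lambda=0$. We define $J_\lambda$ by interpolating from $I_{\epsilon\lambda}$ to $J'$ along geodesics in the space of compatible structures, using a cutoff function of $|\lambda(w)|$ that vanishes near $[0,\frac18]$ and equals 1 on $[\frac14,\infty)$. Outside the region we put $J_\lambda=I_{\epsilon\lambda}$.
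\end{proof}

\begin{prop}
\label{prop:pencil}
For small $\epsilon$, $f_\xi$ is a genus-$g$ Lefschetz pencil with fiber class $[\omega]$, and $(\omega,J_\mu)$ is adapted to it. Its regular fibers are isotopic through $\omega$-symplectic surfaces to those of the holomorphic pencil $[\Theta_0(\epsilon):\Theta_1(\epsilon)]$.
\end{prop}
\begin{proof}
On $F\times U$, $f_\xi$ agrees with the pencil of Proposition \ref{prop:holo} for $s=\epsilon$. Outside $F\times U'$, Lemma \ref{lem:J}(2) applies because $|\mu|=1$. So $f_\xi$ is a Lefschetz pencil and the pair is adapted. The fibers represent $c_1(L)=[\omega]$, which has square $2d$, so they have genus $d+1=g$.

For the last statement, consider the zero sets of $\Theta_0^\lambda$ for $\lambda=1-t+t\mu$. Over $U$ they are independent of $t$ and lie in a regular fiber of the holomorphic pencil. Away from $U'$, $\Theta_0^\lambda$ is $C^1$-close to $\theta u_0$, which vanishes transversely along a complex curve. So these zero sets form an isotopy of symplectic surfaces.
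\end{proof}

Next we locate the tori. Let $D(w)\subset G$ be the open disk of radius $\delta$ about $w$. We fix $\delta$ much smaller than the injectivity radius of $G$, and so small that each $D(w)$ lies in $U$ or misses $U'$, and that $|\mu(w)-\mu(w')|<\frac1{12}$ whenever $w,w'$ are within $2\delta$ of each other.

\begin{lem}
\label{lem:locate}
For small $\epsilon$ and all $\lambda\in\Lambda$, every $J_\lambda$-curve $C$ of square 0 and area 1 represents $[F]$ and lies in $F\times D(w)$ for some $w$ with $|\lambda(w)|<\frac13$.
\end{lem}
\begin{proof}
As in Lemma \ref{lem:nocurve}, $C$ is an embedded torus. Gromov compactness holds for $C^0$-convergent sequences of almost complex structures \cite{is}. By Lemma \ref{lem:J}(3), any sequence of such tori with $\epsilon\to0$ has a subsequence converging to an $I_0$-curve of area 1. Since $G$ has area $d\ge2$, the limit projects to a point of $G$ and is a single torus $F\times\{w\}$. So for small $\epsilon$, $C$ represents $[F]$ and lies in some $F\times D(w)$.

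Suppose $|\lambda(w)|\ge\frac13$, so that $|\lambda|>\frac14$ on $D(w)$. If $D(w)\subset U$, then $C$ is holomorphic for a constant structure $I_s$ with $s\ne0$, contradicting (\ref{eq:period}). Otherwise $D(w)$ misses $U'$. By Lemma \ref{lem:J}(2), $[\Theta_0^\lambda:\Theta_1^\lambda]$ is then a submersion with $J_\lambda$-holomorphic fibers on $F\times D(w)$. Its restriction to $C$ has degree $c_1(L)\cdot[F]=1$. By positivity of intersections this restriction is a continuous bijection from a torus to $\PP$, which is impossible.
\end{proof}

Fix $\epsilon$ small enough for all of the above. Since $|\mu|=1$, Lemma \ref{lem:locate} shows that every class $A$ with $A^2=0$ and $A\cdot[\omega]=1$ is admissible for $f_\xi$.

\begin{prop}
\label{prop:compute}
$\tau_{[F]}(\omega,J_\mu)=\pm\pr_G^*\xi$, and $\tau_A(\omega,J_\mu)=0$ for every other admissible class $A$.
\end{prop}
\begin{proof}
Let $\gamma\subset\Lambda$ be the segment $\lambda=1-t+t\mu$, which joins $I_\epsilon$ to $J_\mu$. By Lemma \ref{lem:locate} the pair $(\omega,I_\epsilon)$ is $A$-free, so $\tau_A(\omega,I_\epsilon)=0$ by Proposition \ref{prop:flat}(1). The parameters $x_r(-\omega,-J_\lambda)$ are all empty for large $r$, because $A$ has negative area for $-\omega$. Therefore
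\[ \tau_A(\omega,J_\mu)=\tau_A\big(x_r(\omega,I_\epsilon),x_r(\omega,J_\mu)\big), \]
and we can compute the right side along $\gamma$. If $A\ne[F]$, then there are no curves along $\gamma$ by Lemma \ref{lem:locate}, and the invariant vanishes.

Now let $A=[F]$. By Theorem \ref{thm:taubes} and Lemma \ref{lem:locate}, we can fix $r$ so large that every solution at every $x_r(\omega,J_\lambda)$ satisfies
\begin{equation}
\label{eq:zeroset}
\alpha^{-1}(0)\subset F\times D(w)\quad\text{for some $w$ with }|\lambda(w)|<\tfrac13.
\end{equation}
By compactness of the moduli spaces, this remains true after a small generic perturbation of the family of parameters. There are no solutions where $|a|=2$, or at the ends of $\gamma$. So the solutions over $\Lambda$ form a compact oriented 3-manifold $\M$ with boundary over $t=0,1$. It contains a closed surface $\M_0$ over the disk $t=0$ and a closed 1-manifold $\M_\gamma$ over $\gamma$.

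We first assign a position in $G$ to each solution. The zero set of $\alpha$ is nonempty, since $E$ is nontrivial. The points $w$ with $\alpha^{-1}(0)\subset F\times D(w)$ form a nonempty convex set of diameter at most $2\delta$, and this condition on $w$ is open in $\M\times G$. A partition of unity gives a smooth map $p:\M\to G$ such that each solution $y$ has $\alpha^{-1}(0)\subset F\times D(p(y))$. By (\ref{eq:zeroset}) and the choice of $\delta$,
\begin{equation}
\label{eq:half}
|\lambda(p(y))|<\tfrac12.
\end{equation}

The components $\alpha$ define a section of $\mathcal E$ over $\M\times F\times G$, which is nonzero outside the disk bundle $\{w\in D(p(y))\}$ over $\M\times F$. So on each component of $\M$, $c_1(\mathcal E)$ is a multiple of the Thom class of this disk bundle. The multiple is $A\cdot[G]=1$. In other words, $c_1(\mathcal E)$ is the pullback by $p\times\pr_G$ of the class dual to the diagonal of $G\times G$. Taking slant products, we get
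\begin{equation}
\label{eq:slant}
\tau_{[F]}(\omega,J_\mu)=\pm\pr_G^*\PD\big(p_*[\M_\gamma]\big),
\end{equation}
and $\nu(\ell)|_\M=\pm p^*\PD(\ell)$ for $\ell\in H_1(G;\Z)$. The disk $t=0$ consists of the flat pairs $(\omega,I_{\epsilon a})$, and by (\ref{eq:period}) it meets $\K_{[F]}$ once, transversely. Applying Proposition \ref{prop:flat}(2) to a basis of $H_1(G;\Z)$ shows that
\begin{equation}
\label{eq:degree}
\deg(p:\M_0\to G)=\pm1.
\end{equation}

It remains to find $p_*[\M_\gamma]$. By (\ref{eq:half}), the parameter and the position together map $\M$ into
\[ \mathcal U=\{(a,t,w)\in\Lambda\times G:|a+t\mu(w)|<\tfrac12\}. \]
This is an open disk bundle over $\mathcal Z=\{a+t\mu(w)=0\}\cong[0,1]\times G$. Relative to the ends $t=0,1$, the image of $[\M]$ is therefore a multiple of $[\mathcal Z]$, and by (\ref{eq:degree}) the multiple is $\pm1$. The set $\mathcal U\cap(\gamma\times G)$ is a properly embedded submanifold of $\mathcal U$ of codimension 2 that misses the ends. Intersecting it with $\M$ gives $\M_\gamma$. It meets $\mathcal Z$ where $1-t+t\mu(w)=0$, that is, where $t=\frac12$ and $\mu(w)=-1$. This intersection is transverse because $-1$ is a regular value of $\mu$. Hence
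\[ p_*[\M_\gamma]=\pm[\mu^{-1}(-1)]=\pm\PD(\xi), \]
and (\ref{eq:slant}) completes the proof.
\end{proof}

We can now state the result of this construction.

\begin{thm}
\label{thm:main}
For every $g\ge3$ there are a flat K\"ahler form $\omega$ on $T^4$ and genus-$g$ Lefschetz pencils $f_1,f_2,\dots$ on $T^4$ with the following properties.
\begin{enumerate}
\item Each $f_n$ has $2g-2$ base points and $\omega$-symplectic fibers in the class $[\omega]$. Its regular fibers are symplectically isotopic to a complex curve.
\item No $f_n$ is equivalent to a holomorphic pencil, for any complex structure on $T^4$.
\item The $f_n$ are pairwise inequivalent, and the Lefschetz fibrations that they define on $T^4\#(2g-2)\overline{\CP}$ are pairwise non-isomorphic.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\xi_0\in H^1(G;\Z)$ be primitive and put $f_n=f_{n\xi_0}$. Part (1) is Proposition \ref{prop:pencil}.

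By Proposition \ref{prop:compute}, $f_n$ has exactly one admissible class with nonzero invariant, and that invariant has divisibility $n$ in $H^1(T^4;\Z)$. Proposition \ref{prop:invariant} shows that $n$ depends only on the equivalence class of $f_n$. Together with Lemma \ref{lem:sections}, this proves (3).

For (2), recall from the Enriques-Kodaira classification that a complex surface diffeomorphic to $T^4$ is a complex torus. The fiber class of a holomorphic pencil on it is effective and has positive square, so it is ample and contains a translation-invariant K\"ahler form. The pencil thus has a translation-invariant adapted pair. All the invariants of this pair vanish by Lemma \ref{lem:nocurve} and Proposition \ref{prop:flat}(1). By Proposition \ref{prop:invariant}, the pencil is not equivalent to any $f_n$.
\end{proof}

\end{document}
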